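\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Sharp Erd\H{o}s--Fuchs Theorem for Ordered Representation Functions\\ in Intervals of Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge2$ and $c>0$, and let $r_k^\star(\mA,n)$ count the representations of $n$ as a non-decreasing, or as a strictly increasing, sum of $k$ elements of a set $\mA$. Cao-Labora, Ru\'e and Spiegel showed that $\sum_{j\le n}(r_k^\star(\mA,j)-c)$ is never $o(n^{1/4}\log^{-1/2}n)$. We rule out $o(n^{(1-1/k)^2})$, which is best possible for $k\ge3$, and show that an error of this size already arises within intervals of length $n^{1-1/k}$. More generally, for every $H$ we determine the least possible weighted mean square, at scale $N$, of the error over intervals of length $H$. Its order is
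\[
\min\big\{H+H^2N^{-2(k-1)/k^2},\ N^{2(1-1/k)^2}\big\},
\]
and a single set attains it for all $N$ and $H$. For short intervals we also determine the leading constant, up to a relative error that is exponentially small in $k$. The results hold for the non-ordered representation function as well.
\end{abstract}

\section{Introduction}

For $k\ge2$ and $\mA\subseteq\NN_0$, let $r_k(\mA,n)$ be the number of $(a_1,\dots,a_k)\in\mA^k$ with sum $n$. The \emph{ordered representation functions} $r_k^{\le}(\mA,n)$ and $r_k^{<}(\mA,n)$ count only the tuples with $a_1\le\dots\le a_k$ and with $a_1<\dots<a_k$, respectively. To treat all three together we put $r_k^\circ=r_k/k!$. Throughout the paper $k\ge2$, $c>0$ and $\star\in\{\le,<,\circ\}$ are fixed, and
\[
\beta=1-1/k.
\]

Erd\H{o}s and Fuchs~\cite{EF} proved that $\sum_{j\le n}(r_2(\mA,j)-c)$ is never $o(n^{1/4}\log^{-1/2}n)$. Jurkat (unpublished) and Montgomery and Vaughan~\cite{MV} removed the logarithm. Ruzsa~\cite{Ruzsa} showed that the exponent is optimal, and Yang and Zhao~\cite{YZ} obtained the error $O(n^{1/4}\log^{1/2}n)$. For $r_k$, Yan~\cite{Yan} recently ruled out the error $o(n^{\beta^2})$, and Guo and Yan~\cite{GY} attained $O(n^{\beta^2})$ when $k\ge3$. For the ordered functions, Cao-Labora, Ru\'e and Spiegel~\cite{CRS} ruled out $o(n^{1/4}\log^{-1/2}n)$, and asked about $o(n^{1/4})$ and about better constructions. The statements for $r_k$ do not imply their ordered analogues, because at the relevant density the sums of $r_k^\le$, $r_k^<$ and $r_k^\circ$ up to $n$ differ by amounts of order $n^{\beta}$.

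These theorems concern the error accumulated over all of $[0,n]$. We ask how large it must be over an interval of any given length. For $H\in\NN\cup\{\infty\}$ let
\[
e_H(n)=\sum_{\substack{n-H<j\le n\\ j\ge0}}\big(r_k^\star(\mA,j)-c\big).
\]
Our first result strengthens Theorem~1.1 of~\cite{CRS} in both the size of the error and the length of the sum.

\begin{theorem}\label{thm:point}
Let $0<\vartheta\le\beta$ and $\gamma=\max\{\vartheta/2,\ \vartheta-\beta/k\}$. No set $\mA\subseteq\NN_0$ satisfies
\[
\max_{1\le H\le n^\vartheta}|e_H(n)|=o(n^\gamma).
\]
In particular, no set satisfies $\sum_{j=0}^n\big(r_k^\star(\mA,j)-c\big)=o\big(n^{(1-1/k)^2}\big)$.
\end{theorem}

It follows from a mean square estimate that holds at every large scale and for each individual length. Let
\[
W(N,H)=\frac1N\sum_{n=0}^\infty e_H(n)^2e^{-n/N},
\qquad
V(N,H)=\begin{cases}
H&\text{if }H\le N^{2\beta/k},\\
H^2N^{-2\beta/k}&\text{if }N^{2\beta/k}\le H\le N^\beta,\\
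N^{2\beta^2}&\text{if }H\ge N^\beta.
\end{cases}
\]

\begin{theorem}\label{thm:lower}
There are $C,N_0>0$, depending only on $k$ and $c$, such that $W(N,H)\ge C\,V(N,H)$ for all $\mA\subseteq\NN_0$, $N\ge N_0$ and $H\in\NN\cup\{\infty\}$.
\end{theorem}

The case $\star=\circ$, $H=\infty$ is Theorem~1.2 of~\cite{Yan}, and the case $H=1$ contains Theorem~1.2 of~\cite{CRS} for $c>0$. We know of no earlier sharp result for growing intermediate lengths, even for $r_k$. The bound is optimal in all three ranges, and one set shows this.

\begin{theorem}\label{thm:upper}
There is a set $\mA\subseteq\NN_0$ with $W(N,H)=O(V(N,H))$ uniformly in $N\ge1$ and $H\in\NN\cup\{\infty\}$. If $k\ge3$, the same set satisfies
\[
\sum_{j=0}^n\big(r_k^\star(\mA,j)-c\big)=O\big(n^{(1-1/k)^2}\big).
\]
\end{theorem}

A Poisson process of intensity $c$ has variance $cH$ on intervals of length $H$. Our last result says that on short intervals no set improves on this by more than an exponentially small proportion.

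\begin{theorem}\label{thm:poisson}
If $N\to\infty$, $H\to\infty$ and $H\log N=o(N^{1/k})$, then
\[
1-\binom{k}{\lfloor k/2\rfloor}^{-1}-o(1)\ \le\ \inf_{\mA\subseteq\NN_0}\frac{W(N,H)}{cH}\ \le\ 1+o(1).
\]
\end{theorem}

We start from the encoding of~\cite{CRS}. The main tool for Theorem~\ref{thm:lower} is a pointwise comparison of the generating function of $\mA$ with the $k$-th root of the main term. As in~\cite{Yan}, we distinguish whether or not the main term dominates. A maximal function then identifies the correct root, absorbs the terms caused by the ordering, and copes with the zeros of the Fourier transform of an interval. For short intervals we conclude with a positivity argument in the form used in~\cite{Yan}. For long ones we use instead that an interval contains an integer number of elements of $\mA$.

The set in Theorem~\ref{thm:upper} comes from the paired version~\cite{YZ,GY} of Ruzsa's random construction, shifted so as to cancel the term of order $n^\beta$. As in~\cite{GY}, the pointwise bound combines a deterministic estimate of the linear part with a martingale inequality. Theorem~\ref{thm:poisson} uses the splitting of the $k$ summands into two halves that is familiar from the bounds of Jia~\cite{Jia} and Chen~\cite{Chen} for $B_k$ sets.

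\paragraph{Outline.} Section~\ref{sec:prelim} contains the encoding, the extraction of the root and two probabilistic tools. Theorems~\ref{thm:point} and~\ref{thm:lower} are proved in Section~\ref{sec:lower}, Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:poisson} in Section~\ref{sec:poisson}. Section~\ref{sec:further} lists what we leave open.

\section{Preliminaries}\label{sec:prelim}

We write $X\ll Y$ for $X=O(Y)$, and $X\asymp Y$ for $X\ll Y\ll X$. Unless we say otherwise, implied constants depend only on $k$ and $c$, the parameter $N$ is large, and $o(\cdot)$ is uniform in $\mA$. We put
\[
R=N^{1/k},\qquad S=N^\beta=N/R,\qquad b=(k!\,c)^{1/k}.
\]
One should think of $R$ as the number of elements of $\mA$ up to $N$, and of $S$ as their spacing. The variable $s=\sigma+i\theta$ always has $\sigma>0$.

\subsection{Encoding the error term}

Let
\[
f(s)=\sum_{a\in\mA}e^{-as},\qquad F(s)=\sum_{n\ge0}r_k^\star(\mA,n)e^{-ns},\qquad U(s)=k!\Big(F(s)-\frac{c}{1-e^{-s}}\Big).
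\]
Put $\varepsilon=1,-1,0$ when $\star$ is $\le,<,\circ$, respectively. The encoding in Section~2.1 of~\cite{CRS} can be written as
\begin{equation}\label{eq:cycle}
k!\,F(s)=\sum_{\tau}\varepsilon^{k-t}f(d_1s)\cdots f(d_ts).
\end{equation}
Here $\tau$ runs over the permutations of $\{1,\dots,k\}$, the numbers $d_1,\dots,d_t$ are its cycle lengths, and $0^0=1$. This is an identity of symmetric functions, so it also applies to sets of real numbers. We will compare $f$ with the principal branch of
\[
g(s)=bs^{-1/k}=\int e^{-sx}\,d\nu(x),\qquad\text{where }\nu(x)=\frac{b\,x_+^{1/k}}{\Gamma(1+1/k)}.
\]

Let $m_H(s)=(1-e^{-Hs})/s$, with $m_\infty(s)=1/s$. The Laplace transform of $x\mapsto e_H(\lfloor x\rfloor)$ is $m_HU/k!$. Plancherel's theorem and the Cauchy--Schwarz inequality therefore give, with $W=W(N,H)$,
\begin{equation}\label{eq:planch}
\int_\RR|m_HU|^2\,d\theta\asymp NW\quad\Big(\sigma=\frac1{2N}\Big),
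\qquad\qquad
|m_HU|\ll N\sqrt W\quad\Big(\sigma\ge\frac1N\Big).
\end{equation}

\begin{lemma}\label{lem:real}
If $W\le\delta\min\{H,N\}^2$ with $\delta\le1$, then $f(j/N)^k=b^kN/j+O(\sqrt\delta N+S)$ for $1\le j\le4$.
\end{lemma}

\begin{proof}
We have $m_H(j/N)\gg\min\{H,N\}$, so \eqref{eq:planch} gives $k!F(j/N)=b^kN/j+O(1+\sqrt\delta N)$. On the real axis $f$ is non-negative and non-increasing, so $k!F=f^k+O(1+f^{k-1})$ by \eqref{eq:cycle}. This shows first that $f(j/N)\ll R$, and then the claim, as $R^{k-1}=S$.
\end{proof}

\subsection{Extracting the $k$-th root}

Let $\ell(s)$ be the segment from $s$ to the real point $\sigma+|\theta|$, and let
\[
U^*(s)=\max_{w\in\ell(s)}|U(w)|.
\]
Every $w\in\ell(s)$ satisfies $\Re w\ge\sigma$, $|s|/\sqrt2\le|w|\le\sqrt2|s|$ and $2w\in\ell(2s)$.

We use the Hardy--Littlewood maximal theorem in the following form; see~\cite[Chapter~II]{Garnett}. If $G$ belongs to the Hardy space $H^2$ of the half-plane $\Re w>\sigma$, then the supremum of $|G|$ over the cone $|\operatorname{Im}w-\theta|\le\Re w-\sigma$ has $L^2(d\theta)$ norm at most an absolute constant times that of $G(\sigma+i\theta)$.

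\begin{lemma}\label{lem:max}
For $\sigma\ge1/N$ we have $|m_H(s)|\,U^*(s)\ll N\sqrt W$ and $\int_\RR|m_H(s)|^2U^*(s)^2\,d\theta\ll NW$.
\end{lemma}

\begin{proof}
If $H$ is finite and $w=s+t(1\pm i)\in\ell(s)$, then
\[
|e^{-Hs}-e^{-Hw}|\ll\min\{1,Ht\}\ll1-e^{-Ht}\le|1-e^{-Hw}|.
\]
Hence $|m_H(s)|\ll|m_H(w)|$, and this also holds for $H=\infty$. It follows that $|m_H(s)|U^*(s)\ll\max_{\ell(s)}|m_HU|$. The first claim now follows from \eqref{eq:planch}. The second follows from \eqref{eq:planch} and the maximal theorem for $G=m_HU$, since the $L^2$ norm of a Laplace transform on a vertical line decreases with $\sigma$.
\end{proof}

Let $Y(w)=1+\max_{2\le d\le k}|f(dw)|^{1/d}$. A permutation that moves exactly $j\ge2$ points contributes at most $|f|^{k-j}Y^j$ to \eqref{eq:cycle}. For $|w|\le4$ we have $k!c/(1-e^{-w})=g(w)^k+O(1)$, so at such points
\begin{equation}\label{eq:power}
f^k-g^k=U+O\big(|f|^{k-2}Y^2+Y^k\big).
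\end{equation}
The error term is at most $|f|^k/2$ unless $|f|\ll Y$. Consequently
\begin{equation}\label{eq:crude}
|f|\ll|g|+|U|^{1/k}+Y.
\end{equation}
Note that if $f(1/N)\ll R$, then $Y(w)\ll\sqrt R$ whenever $\Re w\ge1/(2N)$.

\begin{proposition}\label{prop:root}
Suppose that $f(1/N)\ll R$, $\sigma\ge1/N$ and $|s|\le1$. With $B(s)=R^{1/3}+U^*(2s)^{1/(2k)}$ we have
\[
|f(s)-g(s)|\ll1+\min\big\{U^*(s)^{1/k},\,|s|^\beta U^*(s)\big\}+\min\big\{B(s),\,|s|^{1/k}B(s)^2\big\}.
\]
\end{proposition}

\begin{proof}
Put $\Lambda=|s|^{-1/k}$, $u=U^*(s)^{1/k}$ and $v=\Lambda^{1/2}+B(s)$. For $w\in\ell(s)$, applying \eqref{eq:crude} at $2w$ gives $|f(2w)|\ll\Lambda+U^*(2s)^{1/k}+\sqrt R$. Moreover $|f(dw)|^{1/d}\ll R^{1/3}$ for $d\ge3$. Thus $Y\ll v$ on $\ell(s)$, and \eqref{eq:crude} gives $|f|\ll\Lambda+u+v$ there. We claim that
\begin{equation}\label{eq:uv}
|f(s)-g(s)|\ll\min\{u,\,u^k\Lambda^{1-k}\}+\min\{v,\,v^2/\Lambda\}.
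\end{equation}

Let $\delta>0$ be a small constant. If $\max\{u,v\}\ge\delta\Lambda$, then the left-hand side is $\ll\max\{u,v\}$ and the right-hand side is $\gg\max\{u,v\}$. Otherwise \eqref{eq:power} shows that
\[
|(f/g)^k-1|\ll(u/\Lambda)^k+(v/\Lambda)^2\quad\text{on }\ell(s),
\]
with a constant independent of $\delta$. For small $\delta$ the left-hand side is therefore at most $1/2$. The function $f/g$ is continuous on $\ell(s)$ and non-negative at the real endpoint, so along the whole segment it is the principal $k$-th root of $(f/g)^k$. Hence $|f/g-1|\ll(u/\Lambda)^k+(v/\Lambda)^2$, which gives \eqref{eq:uv}.

Finally, if $B(s)\le\Lambda^{1/2}$ then $v^2/\Lambda\le4$, and otherwise $v\le2B(s)$.
\end{proof}

\subsection{Two probabilistic tools}

By Burkholder's inequality~\cite{Burk} and Minkowski's inequality, martingale differences $D_i$ satisfy
\begin{equation}\label{eq:burk}
\Big\|\sum_iD_i\Big\|_p\ll_p\Big(\sum_i\|D_i\|_p^2\Big)^{1/2}\qquad(2\le p<\infty).
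\end{equation}
The \emph{moment--cumulant formula} expresses $\EE(Z_1\cdots Z_n)$ as the sum, over all partitions of $\{1,\dots,n\}$, of the product of the joint cumulants of the blocks. For centred variables the cumulant of a singleton vanishes, and that of a pair is the expectation of its product. Joint cumulants are additive over sums of independent random vectors.

\section{Proof of Theorems~\ref{thm:point} and~\ref{thm:lower}}\label{sec:lower}

We first prove Theorem~\ref{thm:lower}. Small constants $\delta_0,\delta_1,\delta_2\in(0,1/2)$ will be chosen in this order.

\paragraph{Short intervals.} Let $H\le\delta_1S$. We begin by showing that
\begin{equation}\label{eq:short}
W(N,H)\gg H+H^{1+2\beta}/S.
\end{equation}
The right-hand side is at most $2H^2$, so we may assume that $W\le\delta_0H^2$. By Lemma~\ref{lem:real} we then have $f(1/N)\ll R$. As $x^{-1/k}$ is strictly convex, the same lemma gives, for $\delta_0$ small enough,
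\begin{equation}\label{eq:diag}
\sum_{a\in\mA}\big(e^{-a/N}-e^{-2a/N}\big)^2=f(2/N)-2f(3/N)+f(4/N)\gg R.
\end{equation}

Let $T=1/(2H)$ and $M=NW/H\le N^{1+\beta}$, and let $\langle\cdot\rangle$ denote the average over $|\theta|\le T$. For $\sigma\in\{1/N,2/N\}$ and $|\theta|\le T$ we have $|s|\le1/H$, so $|m_H(s)|$ and $|m_H(2s)|$ are both $\gg H$. Lemma~\ref{lem:max} gives $\langle U^*(s)^2\rangle+\langle U^*(2s)^2\rangle\ll M$. By H\"older's inequality, $\langle B^2\rangle\ll R^{2/3}+M^{1/(2k)}=o(R)$. Proposition~\ref{prop:root} now yields, on both lines,
\begin{equation}\label{eq:close}
\langle|f-g|^2\rangle\ll\min\{M^{1/k},\,H^{-2\beta}M\}+o(R).
\end{equation}

Write $\Delta f(\theta)=f(1/N+i\theta)-f(2/N+i\theta)$, and define $\Delta g$ likewise. The series $\Delta f$ has non-negative coefficients, and $(1-|\theta|/T)_+$ has a non-negative Fourier transform. Integrating $|\Delta f|^2$ against this kernel and keeping only the diagonal terms, we get $\langle|\Delta f|^2\rangle\gg R$ from \eqref{eq:diag}. On the other hand $|\Delta g|\ll N^{-1}(1/N+|\theta|)^{-1-1/k}$, so
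\[
\langle|\Delta g|^2\rangle\ll HN^{2/k-1}=RH/S\le\delta_1R.
\]
For small $\delta_1$ it follows that $\langle|\Delta f-\Delta g|^2\rangle\gg R$. By \eqref{eq:close} we then have $M\gg N$ and $M\gg RH^{2\beta}$, which is \eqref{eq:short}.

Now let $H_0=H\lfloor\delta_1S/H\rfloor\asymp S$. Since $H$ divides $H_0$, we have $|m_{H_0}|\le(H_0/H)|m_H|$. By \eqref{eq:planch} and \eqref{eq:short},
\[
W(N,H)\gg(H/S)^2\,W(N,H_0)\gg H^2S^{2\beta-2}=H^2N^{-2\beta/k}.
\]
Together with \eqref{eq:short}, this proves the theorem for $H\le\delta_1S$.

\paragraph{Long intervals.} Let $\delta_1S<H\le\delta_2N$. We must show that $W\gg S^{2\beta}$, so we may assume that $W\le S^{2\beta}$. Lemma~\ref{lem:real} again gives $f(1/N)\ll R$. No implied constant in this part depends on $\delta_2$. Let $A(x)=\#\{a\in\mA:a\le x\}$ and
\[
\phi(x)=\big(A(x)-A(x-H)-\nu(x)+\nu(x-H)\big)e^{-x/N}.
\]
The Fourier transform of $\phi$ is $m_H(f-g)$ on the line $\sigma=1/N$. Its total variation is $\ll f(1/N)+g(1/N)\ll R$.

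On $[N,2N]$ the function $\nu(x)-\nu(x-H)$ decreases at a rate $\asymp H/(SN)$. It therefore sweeps out an interval of length $\gg1$ at an essentially constant speed, and its mean distance from the integers is $\gg1$. Since $A(x)-A(x-H)$ is an integer, $\int_N^{2N}|\phi|\gg N$.

Fix a Schwartz function $\kappa$ of integral $1$ whose Fourier transform is supported in $[-1,1]$, and put $\kappa_T(x)=T\kappa(Tx)$. The bound on the variation gives $\|\phi-\phi*\kappa_T\|_1\ll R/T$. Taking $T$ to be a large constant multiple of $1/S$, we obtain $\int_N^{2N}|\phi*\kappa_T|\gg N$. We apply Cauchy--Schwarz and Plancherel, followed by Proposition~\ref{prop:root}, Lemma~\ref{lem:max} and $\int|m_H|^2\,d\theta\le2\pi H$. This gives
\begin{equation}\label{eq:long}
N\ll\int_{-T}^T|m_H|^2|f-g|^2\,d\theta\ll H+S^{-2\beta}NW+\int_{-T}^T|m_H|^2|s|^{2/k}B^4\,d\theta.
\end{equation}

We claim that the last integral is $o(N)$. As $|s|\ge1/N$, we have
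\[
|m_H|^2|s|^{2/k}\ll\frac{N}{R^2}\cdot\frac{|1-e^{-Hs}|}{|s|}.
\]
The first part of Lemma~\ref{lem:max} gives $U^*(2s)\ll NS^{\beta-1}/|1-e^{-2Hs}|$. Since $2/k\le1$, this implies
\[
B^4\ll R^{4/3}+\frac{R^2S^{-2/k^2}}{|1-e^{-2Hs}|}.
\]
The integral is therefore
\[
\ll NR^{-2/3}\log N+NS^{-2/k^2}\int_{-T}^T\frac{d\theta}{|s|\,|1+e^{-Hs}|}.
\]
Here $|1+e^{-Hs}|\gg H(1/N+|\theta-\theta'|)$, where $\theta'$ is the nearest odd multiple of $\pi/H$. So the range $(j-1)\pi/H\le|\theta|\le j\pi/H$ contributes $O(j^{-1}\log N)$ to the remaining integral, which is thus $O(\log^2N)$. This proves the claim. For small $\delta_2$, \eqref{eq:long} now gives $W\gg S^{2\beta}$.

\paragraph{The remaining lengths.} If $\delta_2N<H\le\infty$, then on the line $\sigma=1/(2N)$ we have $|m_H|\gg1/|s|\gg|m_{H'}|$ for every $H'$. Hence $W(N,H)\gg W(N,\lfloor\delta_1S\rfloor)\gg S^{2\beta}$ by \eqref{eq:planch} and \eqref{eq:short}. This completes the proof of Theorem~\ref{thm:lower}. \hfill$\square$

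\paragraph{Deducing Theorem~\ref{thm:point}.} Suppose that $\mA$ satisfies the first estimate in the theorem, and let $\lambda=\vartheta-\gamma\in(0,1/4]$. Given $\delta>0$, choose $n_0\ge1$ such that $|e_L(m)|\le\delta m^\gamma$ whenever $m\ge n_0$ and $L\le m^\vartheta$.

Starting from the right, remove blocks $(m-\lfloor m^\vartheta\rfloor,m]$ from $(n-H,n]\cap\NN_0$ until what remains is shorter than a block or lies below $n_0$. A block contributes at most $\delta m^\gamma\le2\delta\sum_j j^{-\lambda}$ to $e_H(n)$, where $j$ runs over the block. Therefore
\[
|e_H(n)|\ll\delta\big(Hn^{-\lambda}+n^\gamma\big)+O_{\mA,\delta}(1)\qquad(n\ge1).
\]
For $H=\lfloor N^\vartheta\rfloor$ this gives $W(N,H)\ll\delta^2N^{2\gamma}+O_{\mA,\delta}(1)$, whereas $V(N,H)\asymp N^{2\gamma}$. For small $\delta$ this contradicts Theorem~\ref{thm:lower}. The last assertion follows by taking $\vartheta=\beta$, as then $\gamma=\beta^2$, and using $e_H(n)=e_\infty(n)-e_\infty(n-H)$. \hfill$\square$

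\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We construct a random set of real numbers and round it at the end. Constants in almost sure bounds may depend on the outcome.

\paragraph{The construction.} Let $c_0=-\varepsilon(k-1)2^{-1-1/k}$. Let $\psi(t)=(\Gamma(1+1/k)\,t/b)^k$ be the inverse of $\nu$. Choose $t_1>0$ so large that $\psi'(t_1)\ge2$ and $\psi(t_1)\ge t_1+c_0$, and such that $t_1+c_0\in\NN$. Put $t_0=0$, and for $i\ge1$ put
\[
t_i=t_1+2(i-1),\qquad J_i=[\psi(t_{i-1}),\psi(t_i)].
\]
Then
\begin{equation}\label{eq:cells}
|J_i|\asymp i^{k-1},\qquad\operatorname{dist}(J_i,J_j)\gg(j-i-1)j^{k-1}\quad(i<j).
\end{equation}
In $J_1$ we place the points $0,1,\dots,t_1+c_0-1$. In $J_i$, for $i\ge2$, we place the two points $\psi(t_i-1\pm u_i)$, where the $u_i$ are independent and uniform on $(0,1)$.

The counting measure of these points is
\[
d\nu+c_0\mathbf 1_0+h,\qquad h=\sum_{i\ge1}X_i.
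\]
Here $\mathbf 1_0$ is the unit mass at $0$, and $X_i$ is the counting measure of the points placed in $J_i$ minus the restriction of $d\nu+c_0\mathbf 1_0$ to $J_i$. The $X_i$ are independent, $X_1$ is deterministic, and $\EE X_i=0$ for $i\ge2$. Each $X_i$ has total mass $0$ and total variation $O(1)$. By Taylor's theorem for $\psi$, its first moment is $O(i^{k-2})$.

For a measure $\xi$ and $\bd=(d_1,\dots,d_j)$, let $\xi^{\bd}$ be the convolution of the images of $\xi$ under the maps $x\mapsto d_1x,\dots,x\mapsto d_jx$. Let $\Sigma(x)$ count the representations, in the sense of $r_k^\star$, of numbers at most $x$ by our points. Put $E(x)=\Sigma(x)-cx_+$.

We insert the counting measure into \eqref{eq:cycle} and expand. Dilation by $d$ multiplies $d\nu$ by $d^{-1/k}$. The $l$-fold convolution of $d\nu$ has a distribution function proportional to $K_l(x)=x_+^{l/k}$, where $K_0$ is the indicator function of $[0,\infty)$. Among the terms free of $h$, the one with $l=k$ gives the main term $cx$. Those with $l=k-1$ cancel, because
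\[
kc_0+\varepsilon\binom k2\,2^{-1/k}=0.
\]
Thus $E$ is a fixed linear combination of the functions
\begin{equation}\label{eq:terms}
K_l\quad(l\le k-2)\qquad\text{and}\qquad K_l*h^{\bd}\quad\big(j\ge1,\ l+j\le k,\ \bd\in\{1,\dots,k\}^j\big).
\end{equation}

\paragraph{The pointwise bound.}

\begin{lemma}\label{lem:chaos}
For the terms in \eqref{eq:terms}, $x\ge0$ and $2\le p<\infty$, we have
\[
\|K_l*h^{\bd}(x)\|_p\ll_p(1+x)^{\beta^2-(j-1)(\beta-1/2)/k}.
\]
If $j=1$, then $K_l*h^{\bd}(x)\ll(1+x)^{\beta^2}$ for every outcome.
\end{lemma}

\begin{proof}
Let $\lambda=l/k<1$ and $h_I=\sum_{i\le I}X_i$. We first show that, for every outcome and every real $x$,
\begin{equation}\label{eq:det}
\sum_{i\le I}|K_l*X_i^{\bd}(x)|\ll I^{(k-1)\lambda}.
\end{equation}
With $d=d_1+\dots+d_j$, the measure $X_i^{\bd}$ is supported in $dJ_i$. It has mass $0$, variation $O(1)$ and first moment $O(i^{k-2})$; the first moment vanishes if $j\ge2$. We may assume $x\ge0$. Let $n\le I$ be the largest index with $\min dJ_n\le x$.

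The terms with $i>n$ vanish. Those with $i\in\{n-1,n\}$ are $O(n^{(k-1)\lambda})$, since $K_l$ oscillates by at most $L^\lambda$ on an interval of length $L$. For $i=n-m$ with $m\ge2$, Taylor's theorem and \eqref{eq:cells} bound the term by a constant times
\[
n^{k-2}(mn^{k-1})^{\lambda-1}+n^{2k-2}(mn^{k-1})^{\lambda-2}\le2n^{(k-1)\lambda}m^{\lambda-2}.
\]
Summing over $m$ proves \eqref{eq:det}.

Next we show by induction on $j$ that
\begin{equation}\label{eq:ind}
\sup_x\|K_l*h_I^{\bd}(x)\|_p\ll_pI^{(k-1)\lambda+(j-1)/2}.
\end{equation}
For $j=1$ this follows from \eqref{eq:det}. In general, expand $h_i^{\bd}-h_{i-1}^{\bd}$ and sum over $i$. This writes $K_l*h_I^{\bd}(x)$ as a sum of expressions
\[
\sum_{i\le I}K_l*h_{i-1}^{\bd''}*X_i^{\bd'}(x),
\]
where $\bd'$ is a subtuple of $\bd$ of length $q\ge1$ and $\bd''$ is its complement. If $q=j$, we use \eqref{eq:det}. If $q<j$, the summand with $i=1$ vanishes. For the others we condition on $X_i$ and use Minkowski's inequality and the induction hypothesis. Each then has $L^p$ norm $\ll_pI^{(k-1)\lambda+(j-q-1)/2}$. For $q\ge2$ the triangle inequality suffices. For $q=1$ the summands are martingale differences, and we use \eqref{eq:burk}. This proves \eqref{eq:ind}.

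For a given $x$ we may replace $h$ by $h_I$ with $I\asymp(1+x)^{1/k}$. The lemma then follows from \eqref{eq:ind} and \eqref{eq:det}, since $l\le k-j$.
\end{proof}

If $k\ge3$, then $\beta>1/2$ and the terms with $j\ge2$ save a power of $x$. Markov's inequality with a large $p$ and the Borel--Cantelli lemma give $E(n)\ll n^{\beta^2}$ for $n\in\NN$, almost surely.

\paragraph{The mean square.} Let $\sigma=1/(2N)$, and let $\hat\xi$ denote the Laplace transform of a measure $\xi$. Put
\[
\eta(\theta)=\max_{1\le d\le k}|\hat h(ds)|,\qquad\omega=\eta/\sqrt R,\qquad d\rho_L=\frac{L\,d\theta}{\pi(1+L^2\theta^2)}.
\]

\begin{lemma}\label{lem:moment}
Almost surely, $\int\omega^{4k}\,d\rho_L\ll1$ for all $N\in\{1,2,4,\dots\}$ and all $1\le L\le S$.
\end{lemma}

\begin{proof}
Fix $d$, $N$ and $L$. Let $p=4k$, $\xi_i(\theta)=\hat X_i(ds)$ and $Z=\int|\sum_{i\ge2}\xi_i|^p\,d\rho_L$. We have $\overline{\xi_i(\theta)}=\xi_i(-\theta)$ and $\xi_i\ll w_i$, where $w_i=e^{-\sigma\min J_i}$ and $\sum w_i\ll R$. So every joint cumulant of order at most $2p$ of values of $\sum_{i\ge2}\xi_i$ is $O(R)$. In particular $\EE Z\ll R^{p/2}$.

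The variance of $Z$ is a double integral of a sum over the partitions of $2p$ factors in which some block meets both groups of $p$ factors. A partition without singletons that is not a pairing has at most $p-1$ blocks. Hence
\[
\operatorname{Var}Z\ll R^{p-1}\Big(1+\iint|C|\,d\rho_L\,d\rho_L\Big),\qquad C(\theta,\theta')=\sum_{i\ge2}\EE\,\xi_i(\theta)\xi_i(\theta').
\]
Let $(\xi_i')$ be an independent copy of $(\xi_i)$. Since $\int e^{ix\theta}\,d\rho_L=e^{-|x|/L}$, \eqref{eq:cells} gives
\[
\iint|C|^2\,d\rho_L\,d\rho_L=\sum_{i,j\ge2}\EE\Big(\int\xi_i\overline{\xi_j'}\,d\rho_L\Big)^2\ll\sum_{i,j}w_i\,e^{-\operatorname{dist}(J_i,J_j)/L}\ll RL^{1/k}\le R^{2-1/k}.
\]
By Chebyshev's inequality, $Z>\EE Z+R^{p/2}$ has probability $O(R^{-1/(2k)})$. This is summable over the powers of two $N$ and $L\le S$, so the Borel--Cantelli lemma applies. Finally, $\xi_1$ is bounded, and $\rho_L\le2\rho_{L'}$ for $L'\le L\le2L'$.
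\end{proof}

Fix an outcome for which the almost sure statements above hold. Let
\[
\widetilde W(N,H)=\frac1N\int_0^\infty\big(E(x)-E(x-H)\big)^2e^{-x/N}\,dx,
\]
with $E(-\infty)=0$. We claim that $\widetilde W\ll V$. As $N\widetilde W$ increases with $N$, we may assume that $N$ is a power of two. Let $D(s)/s$ be the Laplace transform of $E$, and let $\Lambda=|s|^{-1/k}$. By Plancherel's theorem and \eqref{eq:terms},
\begin{equation}\label{eq:D}
\widetilde W\ll\frac1N\int_\RR\min\{H,|s|^{-1}\}^2|D|^2\,d\theta,\qquad|D|\ll\Lambda^{k-1}\eta+\eta^k+\Lambda^{k-2}+1.
\end{equation}
Put $H_1=\min\{H,S\}$. We split the integral into three ranges. In the first two, $H$ may be replaced by $H_1$.

\medskip\noindent\textbf{Range 1:} $|\theta|>N^{-1/2}$. Here $\Lambda\le\sqrt R$, so $|D|^2\ll N(1+\omega^{2k})$. Since $\min\{H_1,|s|^{-1}\}^2\,d\theta\ll H_1\,d\rho_{H_1}$, Lemma~\ref{lem:moment} bounds the contribution by $O(H_1)$.

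\medskip\noindent\textbf{Range 2:} $1/S<|\theta|\le N^{-1/2}$. This is empty unless $k\ge3$, and then $2\beta>1$. Here $\Lambda\gg\sqrt R$, so $|D|^2\ll R|\theta|^{-2\beta}(1+\omega^{2k})$. Applying Lemma~\ref{lem:moment} on dyadic intervals gives $\int|D|^2\,d\theta\ll RS^{2\beta-1}$. The contribution is $O(H_1^2S^{2\beta-2})$.

\medskip\noindent\textbf{Range 3:} $|\theta|\le1/S$. Distinguishing whether or not $\eta\le\Lambda$, and using $|s|^{-2}=\Lambda^{2k}$, we get
\[
|D|^2|s|^{-2}\ll\eta^2|s|^{-2-2\beta}+\eta^{4k}+|s|^{-4+4/k}.
\]
The first term has integral $O(N^{1+2\beta^2})$, by Plancherel's theorem and Lemma~\ref{lem:chaos} with $j=1$ and $l=k-1$. The second has integral $O(N^2/S)$ by Lemma~\ref{lem:moment}, and the third has integral $O(N^{3-4/k})$. All three are $O(NS^{2\beta})$. As $\min\{H,|s|^{-1}\}\ll H_1/(S|s|)$ in this range, the contribution is again $O(H_1^2S^{2\beta-2})$.

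\medskip
Altogether $\widetilde W\ll H_1+H_1^2S^{2\beta-2}\ll V$.

\paragraph{Rounding.} Each random point lies in its own interval $(\psi(t),\psi(t+1))$ of length at least $2$, and these intervals are disjoint. We move the point by at most $1$ to an integer in the same interval. Together with the points in $J_1$, this gives a set $\mA\subseteq\NN_0$ with
\[
\Sigma(x-k)\le\sum_{0\le j\le x}r_k^\star(\mA,j)\le\Sigma(x+k).
\]
The pointwise bound for $k\ge3$ follows at once. Moreover, for $x\ge0$,
\[
|e_\infty(\lfloor x\rfloor)-E(x)|\ll1+|E(x+k)-E(x-k)|.
\]
With respect to $e^{-x/N}dx/N$, this difference has mean square $\ll1+\widetilde W(N,2k)\ll1$. Translating it to the right by $H$ does not increase the mean square. Hence $W\ll\widetilde W+1\ll V$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:poisson}}\label{sec:poisson}

Let $\sigma=1/(2N)$ and $z=e^{-s}$. Let $\rho$ be the probability measure on $|\theta|\le\pi$ whose density is proportional to $|1+z+\dots+z^{H-1}|^2$. This density is $O(H)$. The Fourier coefficients $\hat\rho(n)$ are non-negative and non-increasing in $|n|$. Parseval's identity gives
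\begin{equation}\label{eq:pars}
\int|U|^2\,d\rho=(1+o(1))\,k!^2\,NW/H.
\end{equation}
In this section let $\Lambda=\max_{1\le d\le k}|1-z^d|^{-1/k}$, so that $1+|g|\ll\Lambda$. The assumption on $H$ and H\"older's inequality give
\begin{equation}\label{eq:Lambda}
\int\Lambda^{2k-2}\,d\rho\ll HR^{k-2}\log N=o(R^{k-1}),\qquad\int\Lambda^2\,d\rho=o(R).
\end{equation}
Hence there is a set $\mathfrak M$ with $\rho(\mathfrak M)=o(1)$ such that $\Lambda^2=o(R)$ uniformly on its complement $\mathfrak m$.

\paragraph{The lower bound.} We may assume that $W\le cH$, so that $\int|U|^2\,d\rho\ll N$. By Lemma~\ref{lem:real}, the number $P=f(1/N)$ satisfies $P^k=(k!\,c+o(1))N$. By \eqref{eq:crude},
\begin{equation}\label{eq:fbound}
|f|\ll\Lambda+|U|^{1/k}+\sqrt R.
\end{equation}
Thus $\int|f|^2\,d\rho\ll R$ and $\int_{\mathfrak m}|f|^{2k}\,d\rho\ll N$. Expanding the squares and using the properties of $\hat\rho$, we see that $\int|f(2s)|^2\,d\rho\le\int|f(s)|^2\,d\rho$. Since $|f(ds)|\le P$ for $d\ge2$, it follows that $\int Y^{2k}\,d\rho\ll R^{2k/3}+R^{k-1}=o(N)$. Now \eqref{eq:power} and H\"older's inequality give $\int_{\mathfrak m}|f^k-U|^2\,d\rho=o(N)$, whence
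\begin{equation}\label{eq:minor}
\int|U|^2\,d\rho\ge\int_{\mathfrak m}|f|^{2k}\,d\rho-o(N).
\end{equation}

We would like to bound the last integral below by counting diagonal solutions, but the peak of $|f|^{2k}$ on $\mathfrak M$ is not negligible. We cancel it by subtracting a square. Let $p=\lfloor k/2\rfloor$, $q=k-p$ and
\[
G=\sum z^{a_1+\dots+a_p}\,\bar z^{\,a_1'+\dots+a_q'},\qquad Q=|f|^{2k}-|G|^2,
\]
where the sum is over the tuples in $\mA^k$ with $a_i\ne a'_j$ for all $i$ and $j$. Then $Q$ is the sum of $z^{x_1+\dots+x_k}\bar z^{\,y_1+\dots+y_k}$ over those $x,y\in\mA^k$ for which $x_i=y_j$ for some $i\le p$, $j\le q$ or for some $i>p$, $j>q$. Each of these terms has a non-negative integral. If $x$ has distinct entries, then exactly $k!-p!\,q!$ of its rearrangements $y$ occur. Therefore
\begin{equation}\label{eq:Q}
\int Q\,d\rho\ge(k!-p!\,q!)\big(P^k-O(P^{k-1})\big).
\end{equation}

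Next we apply inclusion--exclusion to the conditions $a_i\neq a_j'$. Each non-empty set of equations $a_i=a_j'$ gives a sum that factors over the classes of variables it identifies. A singleton contributes $f$ or $\bar f$, and a larger class contributes at most $P$ in modulus. So $G=f^p\bar f^q+O\big(R(|f|+\sqrt R)^{k-2}\big)$, and by \eqref{eq:fbound}
\[
|Q|\ll R\big(|f|+\sqrt R\big)^{2k-2}\ll R\Lambda^{2k-2}+R|U|^{2\beta}+N.
\]
By \eqref{eq:Lambda}, H\"older's inequality and $\rho(\mathfrak M)=o(1)$, we get $\int_{\mathfrak M}|Q|\,d\rho=o(N)$. Since $|f|^{2k}\ge Q$, \eqref{eq:minor} and \eqref{eq:Q} yield
\[
\int|U|^2\,d\rho\ge\big(k!-p!\,q!-o(1)\big)\,k!\,cN.
\]
By \eqref{eq:pars}, this is the required lower bound.

\paragraph{The upper bound.} Put each $n\ge0$ into $\mA$ independently with probability
\[
p_n=\min\big\{1,\,[z^n]\,b(1-z)^{-1/k}\big\}\ll(n+1)^{-\beta}.
\]
Then $\EE f(ds)=b(1-z^d)^{-1/k}+O(1)$. Let $\xi_d=f(ds)-\EE f(ds)$ and $\eta=1+\max_{d\le k}|\xi_d|$. By \eqref{eq:cycle},
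\[
U=\xi_1^k+O\big(\Lambda^{k-1}\eta+\Lambda\eta^{k-1}\big).
\]
The joint cumulants of $\xi_d$ and $\bar\xi_d$ of order at most $2k$ are $O(\sum_np_ne^{-n/N})=O(R)$. Hence $\EE\eta^{2k}\ll R^k$ for every $\theta$, and \eqref{eq:Lambda} gives $\EE\int|U-\xi_1^k|^2\,d\rho=o(N)$. Furthermore,
\[
\EE|\xi_1|^2\le(b+o(1))R,\qquad\EE\xi_1^2=\sum_np_n(1-p_n)z^{2n}\ll\Lambda+\log N.
\]
In the moment--cumulant formula for $\EE|\xi_1|^{2k}$, exactly $k!$ pairings match every $\xi_1$ with a $\bar\xi_1$. All other partitions contribute $O(R^{k-1}(\Lambda+\log N))$. Therefore
\[
\EE\int|U|^2\,d\rho\le(k!\,b^k+o(1))N=(k!^2c+o(1))N.
\]
By \eqref{eq:pars}, some outcome satisfies $W\le(1+o(1))cH$. \hfill$\square$

\section{Further research}\label{sec:further}

The exponents in Theorem~\ref{thm:point} are optimal in mean square for all $k$ and $\vartheta$. We have proved a matching pointwise bound only for $k\ge3$ and $\vartheta=\beta$. In shorter intervals the largest error may be forced to exceed the typical one by a power of $n$.

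Since $e_H(n)\ll(n+1)^k$, Theorem~\ref{thm:lower} remains true when the sum defining $W$ is cut off at a suitable multiple of $N\log N$. We do not know whether it can be cut off at $N$. For $k=2$, $\star=\circ$ and $H=\infty$ this is a conjecture of Chen and Tang~\cite{CT}; see also~\cite{Yan}.

Finally, it would be interesting to close the gap in Theorem~\ref{thm:poisson} for fixed $k$, and to find the best constants for longer intervals.

\end{document}
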